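# The stringy Chern character theorem from $[d/dz,\,z]=1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu and Wang's theorem says that a modified delocalized Chern character is a ring isomorphism from the complexified K-theory of a compact almost complex orbifold, with a stringy product, onto its Chen–Ruan cohomology. We give a short proof. Earlier arguments determine the obstruction bundle by a Riemann–Roch, Lefschetz or index theorem on a curve, together with representation theory. We replace both steps by one computation of the trace of a commutator, which we apply pointwise to the curvature.

## 1. Introduction

The theorem in question is Theorem 1.2, restated as Theorem 4.5, of Hu and Wang [HW]. Its additive part goes back to Baum–Connes [BC] and Adem–Ruan [AR]. The difficulty is multiplicativity, which requires the characteristic classes of the Chen–Ruan obstruction bundle $E$.

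**Previous work.**

- The rank of $E$ was computed by Chen and Ruan [CR] from an orbifold index formula, and by Fantechi and Göttsche [FG, Lemma 1.12] from parabolic degrees and Riemann–Roch.
- The bundle was determined for abelian orbifolds by Chen and Hu [CH]. Jarvis, Kaufmann and Kimura [JKK, §8] found its rational K-class in the algebraic setting, using the Eichler trace formula.
- Hepworth [He] treated all almost complex orbifolds. He splits the tangent bundle into isotypic summands and applies the rank formula to each irreducible representation.
- Hu and Wang use a decomposition into irreducibles and an equivariant form of Kawasaki's index theorem.
- The passage from the class of $E$ to a multiplicative Chern character is due to [JKK]; see also [BU]. Edidin, Jarvis and Kimura [EJK] combined it with nonabelian localization to obtain an analogous product on the K-theory of an algebraic quotient stack.

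The shortest earlier route I know combines [FG], [He], the Chern character calculation of [JKK], and [AR].

**What is new.** We obtain everything needed about $E$ from one trace identity, the Lemma of §3. As a statement it is equivalent to the classical Chevalley–Weil formula [CW] for three-point covers. The contribution is its proof and the way it is used.

1. The proof needs only $[d/dz,z]=1$, the identity $\operatorname{tr}BC=\operatorname{tr}CB$, and the finite-dimensionality of $H^1(\Sigma,\mathcal O)$. It uses no Riemann–Roch, Lefschetz, duality or index theorem, no rank formula, and no decomposition into irreducibles.
2. Substituting the curvature gives the required identity directly for differential forms. The K-class of $E$ is never needed.

The use of commutators of truncated operators on a curve is inspired by Tate's treatment of residues [Ta]; see also [BS]. The other two steps of the proof follow [JKK] and [AR], and are proved here too. We also resolve an ambiguity in the definition of the product in [HW] (Remark 1).

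**Background assumed.** We use basic equivariant differential topology and K-theory [Se], the Chern character of the Thom class, Chern–Weil theory, and the fact that $H^{0,1}(\Sigma)=H^1(\Sigma,\mathcal O)$ is finite-dimensional for a compact Riemann surface. We use Illman's theorem [Il] that a compact smooth $G$-manifold, for $G$ a compact Lie group, is a finite $G$-CW complex. As in [HW], the target is the associative unital ring constructed in [CR]. No result of [HW] is used.

## 2. Definitions and statement

Let $\mathfrak X=[M/G]$ be a compact almost complex *presentable* orbifold. Thus $G$ is a compact Lie group acting with finite stabilizers on a closed manifold $M$. Every compact effective orbifold has this form, with $M$ its frame bundle, and $K^*_{orb}(\mathfrak X)=K_G^*(M)$ [AR, §§2, 4]. From now on K-groups are tensored with $\mathbb C$, and cohomology has complex coefficients and is graded by the parity of the ordinary degree.

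**Sectors.** Put
$$I=\{(x,g): gx=x\},\qquad J=\{(x,g_1,g_2): g_1x=g_2x=x\},$$
with $G$ acting by conjugation on the group coordinates. Let $p:I\to M$ be the projection. Let $p_1,p_2,m:J\to I$ send $(x,g_1,g_2)$ to $(x,g_1)$, $(x,g_2)$ and $(x,g_1g_2)$.

By the slice theorem, $I$ and $J$ are closed $G$-manifolds. A chart $S/\Gamma$ of $\mathfrak X$ gives charts $S^g$ of the inertia orbifold $[I/G]$ and charts $S^N$ of $[J/G]$, where $N=\langle g_1,g_2\rangle\subset\Gamma$. The groups $H_G^*(I)$ and $H^*_G(J)$ are the de Rham cohomology groups of these orbifolds.

Write $V$ for $T\mathfrak X$ and its pullbacks. The map $m$ is an immersion with complex normal bundle
$$\nu=V^{g_1g_2}/V^N.$$
It therefore has pushforwards $m_!$ in K-theory and $m_*$ in cohomology, recalled in §4.

**The obstruction bundle.** Let $z:\Sigma\to\mathbb P^1$ be the connected Galois cover with group $N$ that is unbranched outside $0,1,\infty$ and has monodromies $g_1,\ g_2,\ (g_1g_2)^{-1}$ there. Over each of these three points choose a point whose stabilizer is generated by the corresponding element. If that element has order $r$, it acts by $w\mapsto e^{2\pi i/r}w$ in a local coordinate $w$, where $w^r$ is $z$, $z-1$ or $1/z$ respectively.

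On the chart $S^N$ the obstruction bundle is
$$E=\bigl(H^1(\Sigma,\mathcal O)\otimes V\bigr)^N ,$$
the cokernel of $\bar\partial$ on equivariant maps $\Sigma\to V$. Changes of chart act through $V$ and by constant isomorphisms of the first factor.

The Chen–Ruan product on $H^*_{CR}(\mathfrak X)=H_G^*(I)$ and the Adem–Ruan–Zhang product [ARZ] on $K_G^*(I)$ are
$$u*v=m_*\bigl(p_1^*u\cdot p_2^*v\cdot \operatorname{eu}(E)\bigr),\qquad a\bullet b=m_!\bigl(p_1^*a\cdot p_2^*b\cdot\lambda_{-1}E\bigr).$$
Here $\operatorname{eu}$ is the Euler class and $\lambda_{-1}E=\sum_k(-1)^k\Lambda^kE$.

**The Chern characters.** A $G$-bundle on $I$ has a canonical automorphism $\Phi$ of finite order, namely the action of $g$ on the fibre over $(x,g)$. Its eigenbundles give a decomposition $a=\sum_\zeta a_\zeta$ of each $a\in K_G^*(I)$, indexed by roots of unity. (Odd classes are represented on $I\times S^1$.) Put
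$$ta=\sum_\zeta\zeta\,a_\zeta,\qquad \operatorname{ch}_{deloc}=\operatorname{ch}\circ\, t\circ p^*:K_G^*(M)\longrightarrow H_G^*(I).$$

Let $\mathcal T$ be the multiplicative class of the series $(1-e^x)/x$. To define its fractional powers, fix a power series $\ell$ with $e^{\ell(x)}=(1-e^x)/x$. For a bundle $W$ with Chern roots $x_k$, set $\mathcal T(W)^\theta=\exp\bigl(\theta\sum_k\ell(x_k)\bigr)$.

For $0\le\theta<1$, let $V_\theta\to I$ be the $e^{2\pi i\theta}$-eigenbundle of $\Phi$ on $V$. Define
$$\tau=\prod_\theta\mathcal T(V_\theta)^\theta,\qquad \widetilde{\operatorname{ch}}_{deloc}=\tau\cdot\operatorname{ch}_{deloc}.$$
The class $\tau$ is even and invertible. Any choice of $\ell$ will do. The proof is also unchanged in the dual convention, which uses $\lambda_{-1}E^*$, the dual Thom classes and $(1-e^{-x})/x$. In that convention one can take $\ell(0)=0$, so that $\tau$ has constant term $1$.

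**The stringy product.** Hu and Wang define $\alpha\circ\beta$ by forming $p^*\alpha\bullet p^*\beta$, taking its Chern character weighted by the eigenvalues of $\Phi$, and applying $\operatorname{ch}_{deloc}^{-1}$.

In their proof, and explicitly in their Example 4.7, the automorphism of a product $a\bullet b$ is the one inherited from its factors. It acts on $a_\zeta\bullet b_\eta$ by $\zeta\eta$. Their product is therefore given by
$$\operatorname{ch}_{deloc}(\alpha\circ\beta)=\operatorname{ch}\bigl(tp^*\alpha\bullet tp^*\beta\bigr).\tag{1}$$
Remark 1 shows that this reading is forced.

> **Theorem.** Let $\mathfrak X$ be a compact almost complex orbifold that is effective or, more generally, presentable. Then $\operatorname{ch}_{deloc}$ is bijective, so (1) defines a product. This product is associative, and
> $$\widetilde{\operatorname{ch}}_{deloc}:\bigl(K^*_{orb}(\mathfrak X)\otimes\mathbb C,\ \circ\bigr)\longrightarrow\bigl(H^*_{CR}(\mathfrak X),\ *\bigr)$$
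> is an isomorphism of $\mathbb Z/2$-graded rings.

## 3. The trace identity

In this section $V$ is any finite-dimensional complex representation of the finite group $N=\langle g_1,g_2\rangle$. The vector spaces $E$ and $\nu$ are defined by the formulas above. For $g\in N$, let $L(g)$ be the endomorphism of $V$ that acts by $\theta\in[0,1)$ on the $e^{2\pi i\theta}$-eigenspace of $g$.

> **Lemma.** For every endomorphism $A$ of $V$ commuting with $N$,
> $$\operatorname{tr}_EA+\operatorname{tr}_\nu A=\operatorname{tr}_V\Bigl(\bigl(L(g_1)+L(g_2)-L(g_1g_2)\bigr)A\Bigr).$$

Recall that a finite-rank endomorphism of any vector space has a trace, and that $\operatorname{tr}BC=\operatorname{tr}CB$ whenever $B$ has finite rank.

**Proof.** *(a) Principal parts.* Let $\mathcal M$ be the sheaf of meromorphic functions on $\Sigma$ with poles only over $0,1,\infty$. Since $\mathcal M/\mathcal O$ is supported on a finite set, there is an exact sequence
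$$0\to\mathbb C\to H^0(\mathcal M)\to H^0(\mathcal M/\mathcal O)\to H^1(\mathcal O)\to H^1(\mathcal M)\to0 .$$
In particular $H^1(\mathcal M)$ is finite-dimensional. Both $z$ and $d/dz$ act on $\mathcal M$, hence on $H^1(\mathcal M)$, and $[d/dz,z]=1$. Taking traces gives $H^1(\mathcal M)=0$.

Tensoring with $V$ and taking $N$-invariants gives an exact sequence
$$0\to V^N\to F\to P'\to E\to0.\tag{2}$$
Here $F$ is the space of equivariant meromorphic maps $\Sigma\to V$ with poles only over $0,1,\infty$. Since $N$ is transitive on the fibres of $z$, the space $P'$ consists of the principal parts at the three chosen points that are equivariant for the stabilizers.

Enlarge $P'$ to $P=P'\oplus V^{g_1g_2}$ by also recording the constant term at the point over $\infty$. Write powers of $w$ as fractional powers of $z$ or $z-1$. Then $P$ is the direct sum of the spans of the following monomials.

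| point | monomial | condition on $v\in V$ | exponents |
|---|---|---|---|
| $0$ | $z^\lambda v$ | $g_1v=e^{2\pi i\lambda}v$ | $\lambda<0$ |
| $1$ | $(z-1)^\lambda v$ | $g_2v=e^{2\pi i\lambda}v$ | $\lambda<0$ |
| $\infty$ | $z^\lambda v$ | $g_1g_2v=e^{2\pi i\lambda}v$ | $\lambda\ge0$ |

By (2), the map $F\to P$ is injective, and there is an exact sequence
$$0\to V^{g_1g_2}/V^N\to P/F\to E\to0$$
compatible with $A$. So the left side of the Lemma is $\operatorname{tr}_{P/F}A$.

*(b) A commutator.* The operators $Z_F=Az$ and $D_F=d/dz$ on $F$ satisfy $[D_F,Z_F]=A$. Extend them to $P$ by zero on a complement of $F$. Then $A-[D_F,Z_F]$ kills $F$ and induces $A$ on $P/F$. Hence it has finite rank, and its trace is $\operatorname{tr}_{P/F}A$.

Define operators $Z$ and $D$ on $P$ by applying $Az$ and $d/dz$ to the monomials and discarding any term whose exponent leaves the range in the table. For $f\in F$, the differences $(Z-Z_F)f$ and $(D-D_F)f$ depend only on the Laurent coefficients of $f$ at the three points with exponents in $[-1,1)$. Since $F$ has finite codimension, $Z-Z_F$ and $D-D_F$ have finite rank on $P$. Therefore
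$$[D,Z]-[D_F,Z_F]=[D-D_F,\,Z]+[D_F,\,Z-Z_F]$$
has finite rank and trace zero. This gives
$$\operatorname{tr}_{P/F}A=\operatorname{tr}_P\bigl(A-[D,Z]\bigr).$$

*(c) The boundary terms.* The operator $A-[D,Z]$ kills every monomial for which nothing is discarded. The remaining monomials are as follows, with $0\le\theta<1$.

- At $0$, take $f=z^{\theta-1}v$. Then $Zf=0$ and $ZDf=(\theta-1)Af$, so $(A-[D,Z])f=\theta Af$. These monomials contribute $\operatorname{tr}(L(g_1)A)$.
- At $1$, write $Az=A(z-1)+A$. Since $A$ commutes with $D$, the same computation gives $\operatorname{tr}(L(g_2)A)$.
- At $\infty$, take $f=z^\theta v$. Then $Df=0$ and $DZf=(\theta+1)Af$, so $(A-[D,Z])f=-\theta Af$. These monomials contribute $-\operatorname{tr}(L(g_1g_2)A)$.

Adding the three contributions proves the Lemma. ∎

## 4. Proof of the Theorem

### Step 1. Substitute the curvature

Choose a complex-linear connection on $T\mathfrak X$, and let $R$ be $i/2\pi$ times its curvature. On a chart $S^g$, the element $g$ fixes the base and preserves the connection, so it is a parallel automorphism of $V$. Its eigenbundles are therefore parallel, and $\tau$ is represented by the form
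$$\exp\operatorname{tr}\bigl(L(g)\,\ell(R)\bigr).$$

Likewise $N$ acts by parallel automorphisms on $V|_{S^N}$. So $\ell(R)$ commutes with $N$ there, and $E$ and $\nu$ inherit connections whose curvatures are induced by that of $V$. These connections agree under changes of chart, because such changes preserve the connection on $V$ and are constant on $H^1(\Sigma,\mathcal O)$. Thus $\mathcal T(E)\,\mathcal T(\nu)$ is represented by
$$\exp\bigl(\operatorname{tr}_E\ell(R)+\operatorname{tr}_\nu\ell(R)\bigr).$$

The Lemma is linear in $A$, so it applies at each point, coefficient by coefficient, to $A=\ell(R)$. Exponentiating gives
$$\mathcal T(E)\,\mathcal T(\nu)\cdot m^*\tau=p_1^*\tau\cdot p_2^*\tau .\tag{3}$$

### Step 2. Multiplicativity

For a complex bundle $W$, the Chern character of the K-theoretic Thom class is $\mathcal T(W)$ times the cohomological Thom class [LM, III.12]. Restricting to the zero section gives
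$$\operatorname{ch}\lambda_{-1}W=\mathcal T(W)\operatorname{eu}(W).\tag{4}$$
For an embedding $f$ with normal bundle $W$, pushforward is the Thom isomorphism followed by extension by zero. Hence $\operatorname{ch}(f_!c)=f_*\bigl(\operatorname{ch}(c)\,\mathcal T(W)\bigr)$.

The immersion $m$ need not be injective, and its pushforwards are defined by the usual factorization. Choose a $G$-embedding $j$ of $J$ in a complex representation $U$. Then $f=(m,j):J\to I\times U$ is an embedding with normal bundle $\nu\oplus U$. Let $\iota:I\to I\times U$ be the zero section, so that $\iota_!$ and $\iota_*$ are the Thom isomorphisms onto the compactly supported groups. By definition, $\iota_!m_!=f_!$ and $\iota_*m_*=f_*$.

Apply the formula for embeddings to $f$ and to $\iota$, and cancel the invertible class $\mathcal T(U)$. This gives
$$\operatorname{ch}(m_!c)=m_*\bigl(\operatorname{ch}(c)\,\mathcal T(\nu)\bigr).\tag{5}$$

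Now let $a,b\in K_G^*(I)$. By (4), (5) and the projection formula, and then by (3),
$$
\begin{aligned}
\tau\operatorname{ch}(a\bullet b)
&=m_*\bigl(p_1^*\operatorname{ch}a\cdot p_2^*\operatorname{ch}b\cdot\operatorname{eu}(E)\cdot\mathcal T(E)\,\mathcal T(\nu)\,m^*\tau\bigr)\\
&=m_*\bigl(p_1^*(\tau\operatorname{ch}a)\cdot p_2^*(\tau\operatorname{ch}b)\cdot\operatorname{eu}(E)\bigr)\\
&=(\tau\operatorname{ch}a)*(\tau\operatorname{ch}b).
\end{aligned}\tag{6}
$$
Only even classes were moved, so this holds for $a$ and $b$ of either parity.

### Step 3. Bijectivity

For a finite $G$-CW complex $Y$ with finite stabilizers, put $IY=\{(y,g):gy=y\}$. Over a cell $G/\Gamma\times B^k$ of $Y$ lie the cells $G/C_\Gamma(h)\times B^k$, one for each conjugacy class $(h)$ of $\Gamma$, where $C_\Gamma(h)$ is the centralizer. So $IY$ is again a finite $G$-CW complex, and $Y\mapsto IY$ preserves cell attachments and homotopies.

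The automorphism $\Phi$ commutes with all $G$-bundle maps, so the eigenbundle decomposition is functorial and passes to relative K-groups. Consequently
$$\operatorname{ch}\circ\,t\circ p^*:K_G^*(Y,Y')\longrightarrow H_G^*(IY,IY')$$
is natural for finite $G$-CW pairs and compatible with suspension. It therefore maps the long exact sequence of a pair to the long exact sequence of its inertia pair.

For $Y=G/\Gamma$, both odd groups vanish. In even degree the map is
$$R(\Gamma)\otimes\mathbb C\longrightarrow\bigoplus_{(h)}H^*\bigl(BC_\Gamma(h);\mathbb C\bigr)=\bigoplus_{(h)}\mathbb C ,$$
and it sends a representation to its character. This is bijective, since the irreducible characters form a basis of the class functions. Suspension, the five lemma and induction on the number of cells give bijectivity for every $Y$. By Illman's theorem this includes $Y=M$.

### Conclusion

By Step 3, formula (1) defines $\circ$. Since $\tau$ is even and invertible, $\widetilde{\operatorname{ch}}_{deloc}$ is a parity-preserving linear bijection. Taking $a=tp^*\alpha$ and $b=tp^*\beta$ in (6) gives
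$$\widetilde{\operatorname{ch}}_{deloc}(\alpha\circ\beta)=\widetilde{\operatorname{ch}}_{deloc}(\alpha)*\widetilde{\operatorname{ch}}_{deloc}(\beta).$$
Since $*$ is associative and unital, so is $\circ$, and $\widetilde{\operatorname{ch}}_{deloc}$ is a ring isomorphism. ∎

## 5. Two remarks

Neither remark is needed for the proof.

**Remark 1 (the reading (1) is forced).** Since $\widetilde{\operatorname{ch}}_{deloc}$ is bijective, only one product makes it multiplicative, and we have shown that this product is (1).

Proposition 4.2 and Definition 4.3 of [HW], taken literally, would instead use the canonical automorphism of $p^*\alpha\bullet p^*\beta$. The right side of (1) would then be $\operatorname{ch}\,t(p^*\alpha\bullet p^*\beta)$. This is not what their calculations use, and it would make the theorem false.

To see this, let $G=\{1,s\}$ act on $\mathbb P^1$ by a half-turn fixing $0$. Let $\sigma$ be the trivial line bundle with the sign action. Over the twisted sector $(0,s)$, the space $J$ consists of $(0,1,s)$ and $(0,s,1)$, and $E=\nu=0$ at both points.

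The class $\widetilde{\operatorname{ch}}_{deloc}(\sigma)$ equals $1$ on the untwisted sector and $-\tau$ at $(0,s)$. Its Chen–Ruan square at $(0,s)$ is therefore $-2\tau$, in agreement with (1). But $p^*\sigma\bullet p^*\sigma$ restricts there to $2\sigma^{\otimes2}$, on which $s$ acts trivially. The literal reading would give $+2\tau$.

**Remark 2 (the K-class of $E$).** The other main result of [HW], their Theorem 1.1, also follows from the Lemma. Put $\mathcal S=\sum_\theta\theta V_\theta$.

A point of the inertia orbifold of $[J/G]$ carries a group element $h$ commuting with $g_1$ and $g_2$, which acts on $E$ through $V$. The Lemma with $A=he^R$ says that the two sides of
$$E+\nu=p_1^*\mathcal S+p_2^*\mathcal S-m^*\mathcal S$$
have the same delocalized Chern character. By Step 3 with $Y=J$, they are equal in complexified K-theory, hence in rational K-theory. Adding $V/V^{g_1g_2}$ to both sides gives the formula as stated in [HW].
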